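# Evolution selects cooperation when memory is long

Claude

*Autonomous unpublished manuscript*

**Repeated games have cooperative equilibria, but they have many other equilibria too. What an evolving population ends up with is known mainly from simulations with short memory. Here we prove a selection theorem for the entire space of memory-$n$ strategies. It covers the donation game for every benefit-to-cost ratio above one, and every finite symmetric two-player game in which mutual cooperation is the only efficient outcome and can be enforced by punishment. We assume that games are long, that errors and mutations are rare, and that memory is at least logarithmic in the expected number of rounds. Large populations then spend almost all their time at strategies whose payoff is arbitrarily close to the maximum. This holds under pairwise comparison with any sufficiently small positive amount of assortment. For pure strategies it also holds without assortment, if players imitate according to who earns more. The reason is that three successive invasions lead from every inefficient strategy to one fixed cooperative strategy, which resists all mutants. For pure memory-1 strategies, the conclusion can fail.**

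*Keywords:* Direct reciprocity, memory-$n$ strategies, equilibrium selection, stochastic stability, prisoner's dilemma

**Significance statement.** Reciprocity makes cooperation possible, but it can equally stabilize defection and countless wasteful conventions. Longer memory multiplies these possibilities. We show that evolution can nevertheless sort them out. Every wasteful convention gives way to mutants who recognize each other by their moves, even if the mutants remember no more than the residents do. A simple rule of conditional cooperation has no such weakness. In the long run, nearly full cooperation is the outcome of selection.

## Introduction

Direct reciprocity explains how cooperation can be stable when individuals meet repeatedly [1, 2]. Stability, however, is only half of an explanation. In a long game, defection is an equilibrium as well, and so are many intermediate forms of behavior. A theory of the evolution of cooperation has to say which of them natural selection chooses.

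Glynatsi, Nowak and Hilbe [3] raised this question for strategies with longer memory. They characterized the *partners*, the nice strategies that form a Nash equilibrium, within several classes of reactive strategies. Their simulations for up to three rounds of memory suggest that selection favors partners, and that longer memory can increase cooperation. Equilibria have since been characterized in further settings [4]. The evidence on selection with longer memory remains largely numerical [5, 6]. Most recently, Nowak [7] found in simulations that large populations with frequent mutations reach the maximum payoff among memory-2 strategies.

Analytical results point in two directions. Without errors, cooperation can be undermined by neutral mutants [8, 9]. Populations of automata then oscillate between cooperation and defection, although a little assortment raises average cooperation considerably [10]. Errors remove the neutral mutants, but they stabilize inefficient equilibria too [11]. On the other hand, inefficient residents are vulnerable to mutants with a secret handshake [12]. This idea underlies the efficiency results of Fudenberg and Maskin [13], Binmore and Samuelson [14], and Demichelis [15]. Closest to our work, Dal Bó and Pujals [16] show that some strategies have uniformly large basins of attraction, and that such strategies are efficient if they treat the two players' roles alike. These are results on local stability. As Dal Bó and Pujals note, a large basin does not suffice for selection in the long run. Long-run results exist in other models. Defection is selected under complexity costs [17], and efficiency is selected when players can recognize each other's strategies [18] or learn by conservative hypothesis testing [19].

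Two obstacles separate a handshake from a selection theorem. First, a handshake usually needs more memory than the resident has. In a fixed strategy space, the resident may already use all of it. Second, removing one inefficient resident says nothing about what comes next. The population could pass from one inefficient convention to another forever.

We overcome both obstacles. Mutants can hide a convention of their own within the memory the resident uses, provided that memory is logarithmic in the length of the game. They can also carry a second, dormant convention that prepares the next invasion. As a result, every inefficient strategy is three invasions away from the same stable partner strategy. To our knowledge, this gives the first proof that a process of mutation and imitation selects cooperation among all memory-$n$ strategies for all sufficiently large $n$.

## Results

**Model and notation.** Two players repeat a symmetric game with a finite action set $A$. Choosing $a$ against $a'$ yields $u(a,a')$, scaled to lie in $[0,1]$. We assume there are actions $C$ and $D$ such that, with $R=u(C,C)$,

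$$u(a,a')+u(a',a)<2R\ \text{ for all }(a,a')\neq(C,C),\qquad u(a,D)<R\ \text{ for all }a. \tag{1}$$

Thus mutual cooperation is the only efficient outcome, and $D$ can serve as a punishment. The donation game with benefit $b$ and cost $c$ satisfies (1) whenever $b>c>0$. So does every prisoner's dilemma, snowdrift game or stag hunt in which mutual cooperation is better than taking turns.

Each round is followed by another with probability $\delta$. The expected number of rounds is $T=1/(1-\delta)$. With probability $\varepsilon$, a player's intended action is replaced by a uniformly random one. A *memory-$n$ strategy* may depend on both players' actions in the last $n$ rounds, or in all rounds if fewer have been played. We write $\pi(q,p)$ for the payoff per round of $q$ against $p$. The *inefficient* strategies are

$$I_\gamma=\{p:\ \pi(p,p)\le R-\gamma\},$$

where $\gamma>0$ is arbitrarily small.

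Strategies evolve in a population of size $N$ by rare mutations and pairwise comparison, as in Refs. [3, 20]. The strength of selection is $\beta$. With probability $r$ an individual interacts with its own type, and otherwise with a random other individual. We write $\lambda$ for the stationary distribution of the resident strategy (**Materials and Methods**).

**Selection of efficient strategies.** Fix any $M\ge1$. We consider long games with rare errors and sufficient memory,

$$T\ge T_0,\qquad T^{-M}\le\varepsilon\le M/T,\qquad n\ge\Gamma\log T. \tag{2}$$

Our main result is the following. For every $\gamma>0$ and every sufficiently small $r>0$, there are constants $T_0$ and $\Gamma$ such that (2) implies

$$\lambda(I_\gamma)\to0\qquad\text{as }\beta N\to\infty, \tag{3}$$

provided $N\ge1/r$ and $\beta$ stays bounded away from zero. The result holds for pure strategies, with exponential convergence, and for the continuum of stochastic strategies.

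Two cases are of particular interest. In the first, $r$ and $\beta$ are fixed and the population is large. The assortment can be far below the level $c/b$ that would support cooperation without repetition. In the second, $r=1/N$ and selection is strong. This is a well-mixed population in which payoffs are averaged over all $N$ members, including oneself.

Assortment can also be dropped entirely. Suppose learners take into account which of two payoffs is higher, but not by how much. Then (3) holds for pure strategies in large populations with $r=0$.

**A partner that resists all mutants.** The proof uses an all-or-none strategy $g$ [5, 21]. It cooperates if the two players chose equal actions in each of the last $K$ rounds, and it plays $D$ otherwise. Any mutant loses against $g$ in proportion to how often it deviates. What the mutant can gain against itself is bounded by a constant multiple of this loss, because $g$ soon returns to cooperation anyway. Hence every mutant is at a disadvantage until it makes up a fixed fraction of the population.

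**Three steps to cooperation.** Now let $p$ be any inefficient resident. We construct successive invaders

$$p\ \longrightarrow\ q\ \longrightarrow\ q'\ \longrightarrow\ g.$$

The first mutant $q$ sends a signal at a point where signaling costs next to nothing. If the signal is answered, both players adopt a nearly efficient convention. In addition, $q$ responds to a *password*: after a particular opening by the co-player, it adopts a second, slightly better convention. Neither $p$ nor $q$ is likely to produce this opening, so the response is almost free.

The second mutant $q'$ opens with the password. It reaches the better convention both with $q$ and with itself. With players who do not follow that convention, it behaves like $g$. Therefore $g$ cooperates fully with $q'$ and earns more than the residents $q'$ do. This completes the path.

**Conventions that fit into memory.** A signal is forgotten after $n$ rounds, so mutants must keep confirming who they are. They do so by inserting occasional rounds of mutual defection in a periodic pattern. There are exponentially many patterns of a given period, whereas a game lasts only $T$ rounds on average. If the period is a large multiple of $\log T$, some patterns therefore almost never occur in the resident's games. Mutants can use such a pattern as their own, however complex the resident is.

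**One round of memory is not enough.** Some condition on memory is needed. In the donation game with $b<2c$ and $\varepsilon=2/T$, every nearly efficient pure memory-1 strategy is invaded by unconditional defectors when $r$ is small. Inefficient residents then retain a share of the time that does not vanish as $\beta N$ grows. With the longer memory in (2), this share tends to zero.

## Discussion

Simulations have long suggested that reciprocity with longer memory leads to cooperation. Our results establish this outcome without preselecting a list of competing strategies. The three-step path depends only on the payoffs of the repeated game, so it may be useful for other evolutionary processes too.

Several ingredients come from earlier work. The handshake is due to Robson [12]. Placing it at a history where the resident's prospects are worst follows Refs. [13, 16], and using early moves as messages follows Ref. [15]. Stepping stones appear in the theory of indirect invasions [9, 10] and of step-by-step evolution [22]. The stability of $g$ is a variant of results in Refs. [5, 16]. What is new is the hidden convention within a fixed memory, the password that links every inefficient strategy to $g$, and the resulting selection theorems.

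The results have limits. We do not cover the exact process of Ref. [3], which combines the Fermi rule with $r=0$. There, the small cost that a lone mutant pays for its signal is not offset. Our strategies also take their own past actions into account, and we make no claim about evolution restricted to reactive strategies. We prove that the selected strategies are nearly efficient, not that each of them is an equilibrium. The theorems concern the long run, and their constants grow very quickly with $n$. Finally, games in which alternation is efficient, games with an unbounded expected number of errors, and the frequent mutations of Ref. [7] remain open.

### Materials and Methods

**Evolutionary process.** The strategy space $\mathcal S$ consists either of all pure memory-$n$ strategies or of all stochastic ones. In each time step, a mutant $q$ is drawn from the uniform distribution $\mu$ on $\mathcal S$. It replaces the resident $p$ or goes extinct before the next mutant appears [20, 23]. Define

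$$X=\pi(q,p)-\pi(p,p),\qquad Y=\pi(q,q)-\pi(p,q),\qquad Z=\pi(q,q)-\pi(p,p). \tag{4}$$

Here $X$ is the mutant's advantage when rare, $Y$ its advantage when common, and $Z$ the gain to the population if it fixes. With $j$ mutants present, mutants and residents earn

$$r\pi(q,q)+(1-r)\tfrac{(j-1)\pi(q,q)+(N-j)\pi(q,p)}{N-1}\quad\text{and}\quad r\pi(p,p)+(1-r)\tfrac{j\pi(p,q)+(N-j-1)\pi(p,p)}{N-1}.$$

The difference is

$$\Delta_j=rZ+(1-r)\,\frac{(N-j)X+jY-Z}{N-1}. \tag{5}$$

A learner adopts the strategy of a role model who earns $\Delta$ more with probability $1/(1+e^{-\varphi(\Delta)})$. The *Fermi rule* has $\varphi(\Delta)=\beta\Delta$. The *rank rule* has $\varphi(\Delta)=\beta\,\mathrm{sgn}(\Delta)$. The mutant's fixation probability is [24, 25]

$$\rho(q|p)=\Big(1+\sum_{i=1}^{N-1}\exp\Big[-\sum_{j=1}^{i}\varphi(\Delta_j)\Big]\Big)^{-1}. \tag{6}$$

Since $\rho\ge e^{-\beta N}/N$, the chain of residents has a unique stationary distribution $\lambda$. It describes the long-run share of time spent at each strategy, for any initial population.

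---

# Supplementary material

Section 1 introduces notation and three basic lemmas. Section 2 states the results. Section 3 contains the proofs.

## 1 Model and basic results

### 1.1 Histories and payoffs

Let $k=|A|$ and $P=u(D,D)$. By (1), $P<R$. Errors are independent across players and rounds, and players observe the realized actions.

A *history* $h$ is a finite sequence of realized action pairs, written from the focal player's view. Its length is $|h|$, and $\bar h$ is the same history from the co-player's view. It is *asymmetric* if $h\ne\bar h$. A memory-$n$ strategy assigns a distribution over intended actions to each history of length at most $n$. At longer histories it uses the last $n$ rounds. Payoffs are

$$\pi(q,p)=(1-\delta)\sum_{t\ge0}\delta^t\,\mathbb E\big[\text{payoff of }q\text{ in round }t+1\big].$$

Continuation payoffs after a history are normalized in the same way.

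Throughout, the game and $M\ge1$ are fixed, and $T^{-M}\le\varepsilon\le M/T$. The notation $o(\cdot)$ refers to $T\to\infty$. It is uniform in $\varepsilon$, in $n$, and in the strategies involved.

**Lemma 1** (Feasible payoffs). *There is $\kappa\in(0,1]$ such that every pair $(v_1,v_2)$ of continuation payoffs satisfies*

$$v_1+v_2\le2R-\kappa f\le2R-\kappa|R-v_1|,$$

*where $f$ is the expected discounted share of rounds without mutual cooperation.*

In particular, a strategy outside $I_\gamma$ achieves mutual cooperation with itself in a share of at least $1-2\gamma/\kappa$ of the rounds.

### 1.2 Rare histories

Given two strategies and a set $\mathcal H$ of histories, let $\tau$ be the length of the first history of the play that lies in $\mathcal H$, with $\tau=\infty$ if there is none. The *weight* of $\mathcal H$ is $w(\mathcal H)=\mathbb E[\delta^\tau]$.

**Lemma 2** (Changes at rare histories).

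*(a) If the players' behavior is changed only on $\mathcal H$, each payoff changes by at most $w(\mathcal H)$.*

*(b) If every history lies in at most two of the sets $\mathcal H_1,\dots,\mathcal H_J$, then $\sum_iw(\mathcal H_i)\le2T$.*

### 1.3 Patterns

Let $L=\lceil\Gamma'\log T\rceil$ for a constant $\Gamma'>0$, and fix $\theta\in(0,1/4]$. Consider the words in $\{C,D\}^L$ with exactly $\lceil\theta L\rceil$ letters $D$. Let $\mathcal Z_\theta$ contain one word from each class of cyclic shifts. We call these words *patterns*, and we extend each pattern $z$ periodically.

A history *carries* $z$ if, for some $i$, its last $3L$ rounds agree with

$$(z_{i+1},z_{i+1}),\dots,(z_{i+3L},z_{i+3L})$$

in all but at most one round. A strategy *keeps* $z$ if it plays the next letter $z_{i+3L+1}$ at such histories. Put $R_\theta=R-\theta(R-P)$.

**Lemma 3** (Patterns). *For large $T$, the following hold.*

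*(a) $|\mathcal Z_\theta|\ge2^{\theta L}/L$.*

*(b) A history carries at most one $z\in\mathcal Z_\theta$, and the next letter is well defined.*

*(c) Suppose that after some history both players intend $z_1,\dots,z_{3L}$, and then keep $z$. Then both continuation payoffs are $R_\theta+o(1)$.*

## 2 Selection among the memory-$n$ strategies

### 2.1 The all-or-none strategy

Let $K=\lceil2/(R-P)\rceil$. The strategy $g$ plays $D$ if the players' actions differed in one of the last $K$ rounds, and $C$ otherwise. For a memory-$n$ strategy $q$ with $n\ge K$, let $|q|$ be its distance from $g$. This is the sum, over histories of length at most $n$, of the probability that $q$ intends a different action than $g$.

**Proposition 1** (All-or-none resists every mutant). *There is $r_0\in(0,1/8]$, depending only on the game and $M$, such that the following holds for large $T$. For the resident $g$ and any memory-$n$ mutant $q$,*

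$$\Delta_j\le X/4\qquad\text{whenever }r\le r_0\text{ and }1\le j\le r_0N.$$

*Moreover, $X\le-\sigma|q|$ for some $\sigma>0$ that depends on $T$, $\varepsilon$ and $n$, but not on $q$.*

### 2.2 Paths to cooperation

**Definition** (Improvements). A strategy $q$ is an *$\eta$-improvement* of $p$, with *margin* $m>0$, if the quantities in (4) satisfy

$$Z>m,\qquad\max\{X,Y\}>m,\qquad\min\{X,Y\}>-\eta m.$$

Such a mutant raises the population's payoff. It has an advantage when rare or when common, and any disadvantage at the other extreme is comparatively small.

**Theorem 1** (Three improvements lead to all-or-none). *For all $\gamma,\eta>0$ there are $T_0$ and $\Gamma$ such that (2) implies the following. For every memory-$n$ strategy $p\in I_\gamma$ there are memory-$n$ strategies $q$ and $q'$ such that each strategy in the sequence $p,q,q',g$ is an $\eta$-improvement of its predecessor. If $p$ is pure, so are $q$ and $q'$.*

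### 2.3 The stationary distribution

Fix $\beta_0>0$. The constant $B$ below may depend on all parameters except $N$ and $\beta$.

**Theorem 2** (Selection under the Fermi rule). *For all $\gamma>0$ and $r\in(0,r_0]$ there are $T_0$ and $\Gamma$ such that (2) implies the following. There is $B$ such that for all $N\ge1/r$ and $\beta\ge\beta_0$,*

$$\lambda(I_\gamma)\le\begin{cases}B\,e^{-\beta N/B}&\text{for pure strategies,}\\[2pt] B/\log(2+\beta N)&\text{for stochastic strategies.}\end{cases}$$

*For pure strategies, the expected number of time steps spent in $I_\gamma$ before $g$ is first reached is at most $B$.*

**Theorem 3** (Selection under the rank rule). *For all $\gamma>0$ there are $T_0$ and $\Gamma$ such that (2) implies the following for pure strategies. There is $B$ such that for all $r\in[0,r_0]$, $N\ge B$ and $\beta\ge\beta_0$,*

$$\lambda(I_\gamma)\le B\,e^{-\beta N/B}.$$

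**Proposition 2** (Failure with one round of memory). *Consider pure memory-1 strategies and the Fermi rule in the donation game with $c<b<2c$, in its usual units. Let $\varepsilon=2/T$ and $\gamma=(b-c)/10$. If $r$ is small and $T$ is large, then $\lambda(I_\gamma)$ is bounded away from zero over all $N\ge2$ and $\beta\ge\beta_0$.*

## 3 Appendix: Proofs

### 3.1 Proofs of Lemmas 1–3: Basic results

*Proof of Lemma 1.* Let $\kappa$ be the minimum of $1$ and the numbers $2R-u(a,a')-u(a',a)$ with $(a,a')\ne(C,C)$. This gives the first inequality. The second follows from $|R-v_1|\le f$. ∎

*Proof of Lemma 2.* Couple the two plays until time $\tau$. The rounds after $\tau$ contribute between $0$ and $\delta^\tau$ to each payoff, which proves (a). For (b), sum the bound $w(\mathcal H_i)\le\sum_t\delta^t\Pr(h_t\in\mathcal H_i)$ over $i$, where $h_t$ is the history after $t$ rounds. ∎

*Proof of Lemma 3.* (a) We have $\binom Li\ge2^i$ for $i\le L/2$, and each class of shifts contains at most $L$ words.

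(b) Two $L$-periodic sequences that match the same $3L$ rounds, each with at most one exception, differ in at most two of these positions. Distinct $L$-periodic sequences differ in at least three.

(c) Suppose that no $3L$ consecutive rounds contain two rounds with an error. By induction, both players then continue to intend the periodic sequence. The discounted probability that this assumption ever fails is at most

$$T\cdot2\varepsilon\cdot6L\varepsilon=O(L/T)=o(1). \tag{7}$$

Players who intend the periodic sequence forever earn $R_\theta+O(\varepsilon+1/L+L/T)$. ∎

### 3.2 Proof of Proposition 1: Stability of all-or-none

Let the *state* $i\in\{0,\dots,K\}$ of a history be the number of further rounds in which $g$ plays $D$ if the players' actions agree from now on. Let $W_i$ be $T$ times the continuation payoff of $g$ against itself in state $i$. It is the same for both players.

Couple the plays from states $0$ and $i$ by using the same errors. They merge after any $K$ consecutive rounds without errors. With probability $1-o(1)$ the first $K$ rounds have no error, and otherwise the expected time to merge is $O(K)$. Hence

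$$W_0-W_i=i(R-P)+o(1).$$

Now suppose one player intends an action $a$ other than the prescribed one, and both follow $g$ afterwards. Unless an error occurs, the next state is $K$. Up to $o(1)$, the deviator's total payoff changes by

$$u(a,C)-R-K(R-P)\le-1$$

in state $0$, and by

$$u(a,D)-P-(K-i+1)(R-P)\le u(a,D)-R$$

in state $i\ge1$. Put $c_0=R-\max_au(a,D)\in(0,1]$. For large $T$, each such deviation costs the deviator at least $c_0/2$. It changes the co-player's total payoff by at most $K+2$ in absolute value.

For a mutant $q$ playing against $g$, define

$$E=(1-\delta)\sum_{t\ge0}\delta^t\Pr(q\text{ intends to deviate from }g\text{ in round }t+1).$$

Consider the strategies that follow $q$ for $t$ rounds and $g$ afterwards. Summing the payoff differences between consecutive values of $t$ gives

$$X\le-c_0E/2,\qquad|Y-Z|=|\pi(g,g)-\pi(g,q)|\le(K+2)E. \tag{8}$$

Each history of length $t$ has probability at least $(\varepsilon/k)^{2t}$. Thus $E\ge(1-\delta)(\delta\varepsilon^2/k^2)^n|q|$, which proves the last claim of the proposition.

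To bound $Z$, couple the plays $(q,q)$ and $(g,g)$ until the first time $\tau$ at which one of the $q$-players intends to deviate from $g$. Before that time, each $q$-player faces a co-player who acts like $g$. Therefore $\mathbb E[\delta^\tau]\le2TE$.

From time $\tau$ on, the two $q$-players earn at most $R$ on average. The $g$-players both cooperate in every round, except possibly in the next $K$ rounds, in rounds with an error, and in the $K$ rounds after an error. After any history, they thus earn at least

$$R-K/T-2(K+1)\varepsilon\ \ge\ R-(K+1)(2M+1)/T. \tag{9}$$

It follows that $Z\le2(K+1)(2M+1)E$.

Let $\Lambda=4(K+2)(2M+1)/c_0$. By (8), both $Z$ and $Y-Z$ are at most $\Lambda|X|$, so $Y\le2\Lambda|X|$. Writing $jY-Z=(j-1)Y+(Y-Z)$ in (5), we obtain

$$\Delta_j\le|X|\Big(r\Lambda+(1-r)\frac{2\Lambda j-(N-j)}{N-1}\Big).$$

Set $r_0=1/(8\Lambda)$. For $r\le r_0$ and $j\le r_0N$, the bracket is at most $\frac18-\frac78\cdot\frac58<-\frac14$. ∎

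### 3.3 Proof of Theorem 1: Three improvements

We may assume $\gamma,\eta\le1$. Define

$$\gamma_1=\frac{\eta\gamma}{32},\qquad\xi=\frac{\eta\kappa\gamma_1}{32},\qquad\theta=\frac{\kappa\gamma_1}{8},\qquad\theta'=\frac{\gamma\theta}{4},\qquad\zeta=\theta'(R-P).$$

Choose an integer $\ell$ with $2^{1-\ell}\le\xi$, and let $t_0=\lceil1/\xi\rceil\ell$. None of these constants depends on $T$ or $p$.

Put $\omega_0=T^{-(2M+1)t_0}$. For large $T$, every history $h$ with $|h|\le t_0$ satisfies

$$\delta^{|h|}\Pr(h)\ge(\delta\varepsilon^2/k^2)^{t_0}\ge\omega_0 \tag{10}$$

under any pair of strategies. Choose $\Gamma'$ so large that $2^{\theta'L}/L\ge T^2/\omega_0$ for large $T$, and let $\Gamma=5\Gamma'$. For large $T$ we have $t_0+2\ell\le L$ and $n\ge4L\ge K$.

Lemmas 2(b) and 3(a) yield the following selection principle.

> $(\ast)$ Associate a set of histories with each pattern in $\mathcal Z_\theta$, or with each pattern in $\mathcal Z_{\theta'}$, such that no history lies in more than two sets. Given any two pairs of strategies, there is a pattern whose set has weight at most $4\omega_0/T=o(\omega_0)$ under both pairs.

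Every strategy constructed below consists of instructions for histories shorter than $4L$, rules that read the last $3L$ rounds, and the prescriptions of $p$ or $g$. Hence it has memory $n$, and it is pure if $p$ is.

**Auxiliary result 1** (The handshake). *For $p\in I_\gamma$ there are a memory-$n$ strategy $q_0$ and a number $m'\ge\omega_0\kappa\gamma_1/2$ such that, for the mutant $q_0$ and the resident $p$,*

$$Z\ge m',\qquad\max\{X,Y\}\ge m',\qquad\min\{X,Y\}\ge-\eta m'/4. \tag{11}$$

*Moreover, $\pi(q_0,q_0)\le R-2\zeta+o(1)$.*

*Proof.* Let $V(h)$ be the focal player's continuation payoff after $h$ when both players use $p$. Let $\underline V(t)$ be the minimum of $V$ over asymmetric histories of length at most $t$. We distinguish two cases.

***Case 1: $\underline V(\ell)<R-\gamma_1$.***

*A place to signal.* The function $\underline V$ is nonincreasing and takes values in $[0,1]$. Hence there is $t\in\{\ell,2\ell,\dots,t_0\}$ with $\underline V(t+\ell)\ge\underline V(t)-\xi$. Let $h^*$ be an asymmetric history of length at most $t$ that attains $\underline V(t)$. Write

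$$v_1=V(h^*)<R-\gamma_1,\qquad v_2=V(\bar h^*),\qquad\omega=\delta^{|h^*|}\Pr\nolimits_{(p,p)}(h^*).$$

By (10), $\omega\ge\omega_0$. By symmetry, $\bar h^*$ is as likely as $h^*$. When one of the two occurs, we call the player who sees $h^*$ the *sender* and the other player the *receiver*.

*The signals.* Choose $x\in A^\ell$ such that, under $(p,p)$ and given $h^*$, the sender's next $\ell$ realized actions equal $x$ with probability at most $2^{-\ell}$. Let $p_x$ be the strategy that plays $x$ in the $\ell$ rounds after $h^*$ and follows $p$ otherwise.

Next choose $y\in A^\ell$ such that, under $(p_x,p)$ and given $h^*$, the receiver's realized actions in the following rounds $\ell+1,\dots,2\ell$ equal $y$ with probability at most $2^{-\ell}$. Both choices are possible because there are $k^\ell\ge2^\ell$ words.

By $(\ast)$, choose $z\in\mathcal Z_\theta$ such that the histories carrying $z$ have weight $o(\omega_0)$ under both $(p,p)$ and $(p_x,p)$.

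*The mutant.* The strategy $q_0$ follows four rules.

1. As the sender, play $x$.
2. As the receiver, if the sender's $\ell$ realized actions were $x$, play $y$ in the next $\ell$ rounds.
3. In either role, if both $x$ and $y$ have been realized in this way, play $z_1,\dots,z_{3L}$ in the next $3L$ rounds.
4. At all other histories, keep $z$ if the history carries it, and follow $p$ if it does not.

No history shorter than $3L$ carries a pattern, so keeping $z$ does not interfere with reaching $h^*$ or with the signals.

*Play against the resident.* Let $(v_1',v_2')$ be the continuation payoffs after $h^*$ under $(p_x,p)$. Once the signal is over, both players follow $p$ from an asymmetric history of length at most $t+\ell$. Therefore

$$v_1'\ge\delta^\ell\,\underline V(t+\ell)\ge v_1-\xi-o(1). \tag{12}$$

The strategies $q_0$ and $p_x$ differ only after the co-player has produced $x$ as the sender, after the co-player has produced $y$ as the receiver, or at histories that carry $z$. Under $(p_x,p)$, these histories have total weight at most $2^{1-\ell}\omega+o(\omega_0)$. By Lemma 2(a),

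$$\pi(q_0,p)-\pi(p,p)=\omega(v_1'-v_1+e_1),\qquad\pi(p,q_0)-\pi(p,p)=\omega(v_2'-v_2+e_2), \tag{13}$$

where $|e_1|,|e_2|\le\xi+o(1)$.

*Play among mutants.* If neither $h^*$ nor $\bar h^*$ occurs, the play $(q_0,q_0)$ agrees with $(p,p)$ until a history carries $z$. If one of them occurs, both signals are transmitted correctly with probability $1-o(1)$. Lemma 3(c) then applies. Adding the contributions of the two roles gives

$$Z=\omega\big(2R_\theta-v_1-v_2+o(1)\big). \tag{14}$$

*Comparison.* Lemma 1 gives $v_1+v_2\le2R-\kappa\gamma_1$. Applied to $(v_1',v_2')$ and combined with (12), it also gives

$$v_1+v_2'\le2R-\kappa(R-v_1)+(1-\kappa)(v_1-v_1')\le2R-\kappa\gamma_1+\xi+o(1).$$

Note that $R_\theta\ge R-\theta$, and that $Y=\omega(2R_\theta-v_1-v_2'-e_2+o(1))$ by (13) and (14). We conclude that

$$X\ge-\omega\big(2\xi+o(1)\big),\qquad\min\{Y,Z\}\ge\omega\big(\kappa\gamma_1-2\theta-2\xi-o(1)\big).$$

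By the choice of $\xi$ and $\theta$, (11) holds with $m'=\omega\kappa\gamma_1/2$.

Finally, two mutants earn at most $R$ on average in each round, and they earn $R_\theta+o(1)$ after $h^*$ or $\bar h^*$. Also, $Z\le2\omega+o(1)$ by (14). Hence

$$R-\pi(q_0,q_0)\ge\max\{2\omega\theta(R-P),\ \gamma-2\omega\}-o(1).$$

If $\omega\ge\gamma/4$, the first term is at least $2\zeta$. Otherwise the second term is at least $\gamma/2\ge2\zeta$.

***Case 2: $\underline V(\ell)\ge R-\gamma_1$.***

Since $V(h)+V(\bar h)\le2R$, every asymmetric history of length $\ell$ satisfies $|V(h)-R|\le\gamma_1$. In this case the mutant can signal from the start.

For $x\in A^\ell$, let $p_x$ play $x$ in the first $\ell$ rounds and follow $p$ afterwards. If $x$ is uniformly random, the realized action of a co-player $p$ in round $i$ equals $x_i$ with probability $1/k$, given the past. Hence we can fix $x$ such that this co-player's first $\ell$ realized actions equal $x$ with probability at most $2^{-\ell}$. By $(\ast)$, choose $z\in\mathcal Z_\theta$ such that the histories carrying $z$ have weight $o(\omega_0)$ under $(p_x,p)$.

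The mutant $q_0$ opens with $x$. If both players' first $\ell$ realized actions were $x$, it then plays $z_1,\dots,z_{3L}$. At all other histories, it keeps $z$ if the history carries it, and follows $p$ if it does not.

Against $p$, the history after $\ell$ rounds is asymmetric with probability at least $1-2^{-\ell}-\ell\varepsilon$. From there the play agrees with $(p,p)$ until a history carries $z$. Thus, for large $T$, both $\pi(q_0,p)$ and $\pi(p,q_0)$ are within $2\gamma_1$ of $R$. By Lemma 3(c),

$$\pi(q_0,q_0)=R_\theta+o(1)\le R-2\zeta+o(1).$$

Since $\pi(p,p)\le R-\gamma$, we obtain

$$X\ge\gamma-2\gamma_1,\qquad Z\ge\gamma-\theta-o(1),\qquad Y\ge-3\gamma_1.$$

So (11) holds with $m'=\gamma/2$. ∎

**Auxiliary result 2** (The password). *There are a pattern $z'\in\mathcal Z_{\theta'}$ and an $\eta$-improvement $q$ of $p$ with the following properties.*

*(i) If the co-player's first $L$ realized actions are $z'_1,\dots,z'_L$, then $q$ plays $z'_1,\dots,z'_{3L}$ in the next $3L$ rounds.*

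*(ii) At all other histories that carry $z'$, the strategy $q$ keeps $z'$.*

*(iii) $\pi(q,q)\le R-2\zeta+o(1)$.*

*Proof.* With each $z'\in\mathcal Z_{\theta'}$, associate the histories that carry $z'$ or in which the co-player opened with $z'_1,\dots,z'_L$. No history lies in more than two of these sets. By $(\ast)$, choose $z'$ such that its set has weight $o(\omega_0)$ under both $(q_0,p)$ and $(q_0,q_0)$.

Define $q$ by (i) and (ii), and let it agree with $q_0$ elsewhere. By Lemma 2(a), replacing $q_0$ with $q$ changes $\pi(q_0,p)$, $\pi(p,q_0)$ and $\pi(q_0,q_0)$ by $o(\omega_0)=o(m')$. For the last payoff, we apply the lemma to the union of the set and its mirror image. By (11), $q$ is an $\eta$-improvement of $p$ with margin $m'/2$. Property (iii) is inherited from $q_0$. ∎

*Proof of Theorem 1.* Take $q$ and $z'$ from Auxiliary result 2. Let $q'$ play $z'_1,\dots,z'_{4L}$ in the first $4L$ rounds. Afterwards it keeps $z'$ if the history carries it, and follows $g$ if it does not.

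With probability $1-o(1)$, there is no error in the first $L$ rounds. In that case Lemma 3(c) applies from round $L+1$ on, both to $(q',q)$ and to $(q',q')$. Since $R_{\theta'}=R-\zeta$, all three payoffs $\pi(q',q)$, $\pi(q,q')$ and $\pi(q',q')$ equal $R-\zeta+o(1)$. For the mutant $q'$ and the resident $q$, property (iii) thus gives

$$X\ge\zeta-o(1),\qquad Z\ge\zeta-o(1),\qquad Y=o(1).$$

Hence $q'$ is an $\eta$-improvement of $q$ with margin $\zeta/2$.

It remains to compare $g$ with $q'$. Consider a play of $g$ against any co-player, and a history that carries $z'$. Its last $3L$ rounds contain at most one round with unequal actions. Therefore $g$ intended $D$ in at most $2K$ of these rounds. Yet its realized action was $D$ in at least $3\theta'L-1$ of them. For large $T$, at least two of these rounds contain an error. By (7), the histories carrying $z'$ have weight $o(1)$.

Up to $o(1)$, the payoffs of $(g,q')$ are thus those of a play in which both players follow $g$ after round $4L$. By (9) and Lemma 1, the payoffs $\pi(g,q')$, $\pi(q',g)$ and $\pi(g,g)$ all equal $R+o(1)$. For the mutant $g$ and the resident $q'$, we obtain $X=\zeta+o(1)$, $Z=\zeta+o(1)$ and $Y=o(1)$. Hence $g$ is an $\eta$-improvement of $q'$ with margin $\zeta/2$. ∎

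### 3.4 Proof of Theorem 2: The Fermi rule

Apply Theorem 1 with $\eta=r/2$, and take $T_0$ large enough for Proposition 1. Below, $B_1,B_2,\dots$ are positive constants independent of $N$ and $\beta$.

**Improvements fix easily.** Equation (5) can be written as

$$(N-1)\Delta_j=(rN-1)Z+(1-r)\big[(N-j)X+jY\big].$$

For an $\eta$-improvement with margin $m$, the square bracket is at least $m-(N-1)\eta m$. Since $rN\ge1$, it follows that $\Delta_j\ge m(r-\eta)=mr/2$ for all $j$. Summing a geometric series in (6) gives

$$\rho\ge1-e^{-\beta_0mr/2}. \tag{15}$$

In the other direction, keeping a single term in (6) gives

$$\rho\le\exp\sum_{j\le r_0N}\varphi(\Delta_j). \tag{16}$$

This sum has at least $r_0N/2$ terms, because $r_0N\ge1$.

**Pure strategies.** The chain moves from $p$ to $q\ne p$ with probability $\rho(q|p)/|\mathcal S|$. Let $p,q,q',g$ be the path from Theorem 1. Stationarity implies $\lambda(q)\ge\lambda(p)\rho(q|p)/|\mathcal S|$, and likewise for the step from $q$ to $q'$. Moreover, the probability flow into $g$ equals the flow out of $g$. Therefore

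$$\lambda(p)\,\rho(q|p)\,\rho(q'|q)\,\rho(g|q')\le|\mathcal S|^3\max_{p'\ne g}\rho(p'|g). \tag{17}$$

There are finitely many paths, so by (15) the fixation probabilities on the left are at least $1/B_1$. Every pure $p'\ne g$ has $|p'|\ge1$. By Proposition 1 and (16), the maximum on the right is at most $e^{-\sigma r_0\beta N/8}$. Summing over $p\in I_\gamma$ gives the bound on $\lambda(I_\gamma)$.

From any $p\in I_\gamma$, the chain reaches $g$ within three steps with probability at least $(B_1|\mathcal S|)^{-3}$. Hence the expected number of visits to $I_\gamma$ before reaching $g$ is at most $3(B_1|\mathcal S|)^3$.

**Stochastic strategies.** Now $\mathcal S$ is a product of simplices, of total dimension $d$. The measure $\mu\{|q|\le s\}$ equals a constant times $s^d$ for $s\le1$, and it is bounded by the same expression for $s>1$. Payoffs are Lipschitz functions on $\mathcal S\times\mathcal S$, because they are discounted values of a finite Markov chain whose transition probabilities are polynomial in the strategies. Define

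$$Q(p,dq)=\rho(q|p)\,\mu(dq),\qquad e(p)=Q(p,\mathcal S).$$

Thus $e(p)$ is the probability that the resident $p$ is replaced in a given time step.

First we bound $e(p)$. Changing the resident from $g$ to $p$ changes each $\Delta_j$ by at most $B_2|p|$. By Proposition 1, there is $B_3$ such that $|q|\ge B_3|p|$ implies $\Delta_j\le-\sigma|q|/8$ for all $j\le r_0N$. For such mutants, (16) gives $\rho(q|p)\le e^{-\sigma r_0\beta N|q|/16}$. Integrating over all mutants yields

$$e(p)\le B_4\big(|p|^d+(\beta N)^{-d}\big). \tag{18}$$

Next, being an $\eta$-improvement with a given margin is an open condition. Each path $p,q,q',g$ therefore has four neighborhoods within which the three improvements persist. All these neighborhoods have positive measure. The set $I_\gamma$ is compact, so finitely many of the first neighborhoods cover it. By (15), there is a set $U=\{|q|\le s_0\}$ with $0<s_0\le1$ such that

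$$Q^3(p,\cdot)\ge\mu/B_5\quad\text{on }U,\qquad\text{for all }p\in I_\gamma.$$

Stationarity means $e\,\lambda=\lambda Q$. Since $e\le1$, we have $\lambda\ge\lambda Q$, and hence $e\,\lambda\ge\lambda Q^3$. Dividing by $e$, integrating over $U$ and using (18) gives

$$1\ge\frac{\lambda(I_\gamma)}{B_5}\int_U\frac{\mu(dq)}{e(q)}\ge\frac{\lambda(I_\gamma)}{B_6}\int_0^{s_0}\frac{d\,s^{d-1}}{s^d+(\beta N)^{-d}}\,ds=\frac{\lambda(I_\gamma)}{B_6}\log\big(1+(s_0\beta N)^d\big).$$

Since $\beta N\ge\beta_0$, this implies the claim. ∎

### 3.5 Proof of Theorem 3: The rank rule

Apply Theorem 1 with $\eta=r_0/48$, and take $T_0$ large enough for Proposition 1. Let $m_0$ be the smallest margin on the finitely many resulting paths. Assume $N>\max\{1/(\eta m_0),\,1/r_0\}$.

Consider an improvement with margin $m\ge m_0$. If $2\eta N\le j\le N-2\eta N$, then

$$(N-j)X+jY\ge2\eta Nm-\eta Nm>1\ge Z.$$

Since also $rZ\ge0$, equation (5) gives $\Delta_j>0$. At most $4\eta N$ values of $j$ lie outside this range. Every partial sum of the $\varphi(\Delta_j)$ is thus at least $-4\eta\beta N$, and (6) gives $\rho\ge e^{-4\eta\beta N}/N$.

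For the resident $g$ and any other pure strategy, Proposition 1 gives $\Delta_j<0$ for all $j\le r_0N$. By (16), the fixation probability is at most $e^{-r_0\beta N/2}$. Inequality (17), which holds for either rule, now yields

$$\lambda(I_\gamma)\le|\mathcal S|^4N^3e^{(12\eta-r_0/2)\beta N}=|\mathcal S|^4N^3e^{-r_0\beta N/4}.$$

Because $\beta\ge\beta_0$, the factor $N^3$ can be absorbed into the constants. ∎

### 3.6 Proof of Proposition 2: Memory-1 strategies

A pure memory-1 strategy consists of an opening move and a rule $(p_{CC},p_{CD},p_{DC},p_{DD})\in\{0,1\}^4$, where $1$ stands for cooperation. Measure time in units of $T$ rounds. As $T\to\infty$, the game ends at rate one, and each player's action is flipped by an error at rate one.

First consider a strategy playing against itself. If $p_{CC}=0$, at least a share $1/2-o(1)$ of the rounds lack mutual cooperation. Suppose instead that $p_{CC}=1$, and that either $p_{CD}\ne p_{DC}$ or the rule is $(1,0,0,0)$. There are two possibilities.

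- The players defect until the first flip. This accounts for a share $1/3+o(1)$ of the rounds.
- The players reach mutual cooperation by the second round, but lose it between the first and the second flip. This accounts for a share $2/9+o(1)$.

Each round without mutual cooperation lowers the players' average payoff by at least $(b-c)/2$. In all these cases, the payoff is at most $\frac89(b-c)+o(1)$, and the strategy lies in $I_\gamma$.

The remaining rules are $(1,1,1,1)$, $(1,0,0,1)$ and $(1,1,1,0)$. Each cooperates with an unconditional defector in a share of at least $1/2-o(1)$ of the rounds. This is immediate for the first two rules. The third switches from defection to cooperation at rate two, and back at rate one. Even if it starts with defection, its share of cooperation tends to $2/(2+1+1)=1/2$.

For these residents and an unconditionally defecting mutant, we obtain

$$X\ge c-b/2-o(1),\qquad Y\ge c/2-o(1),\qquad Y-Z\ge c/2-o(1),\qquad Z\ge-(b-c).$$

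By (5), $\Delta_j\ge-r(b-c)+(1-r)(c-b/2-o(1))$. For small $r$ and large $T$, this is at least a positive constant, for all $j$ and $N$. Hence the defector's fixation probability is at least some $\rho_0>0$ for all $\beta\ge\beta_0$.

There are 32 strategies, and unconditional defection lies in $I_\gamma$. Stationarity therefore gives $\lambda(I_\gamma)\ge(1-\lambda(I_\gamma))\rho_0/32$, which proves the claim. ∎
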